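\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gp}[3]{(#2\cdot#3)_{#1}}
\newcommand{\nc}[1]{\langle\langle #1\rangle\rangle}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Random walks, WPD actions, and free normal closures: a short proof}
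\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maher and Tiozzo proved that, for a random walk on a group acting on a hyperbolic space with a WPD element, the normal closure of a fixed power of the random element is free and has large injectivity radius, with exponentially high probability. We give a short proof from first principles, which uses neither projection complexes nor rotating families. It applies to the Cremona group, and it does not require the measure to be reversible.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Cremona group} $\mathrm{Bir}\,\P^2(\mathbb C)$ consists of the birational self-maps of the plane. Cantat and Lamy \cite{CL} showed that it is not simple, by exploiting its action on an infinite dimensional hyperbolic space. Maher and Tiozzo \cite{MT} then showed that proper normal subgroups can be found by choosing an element at random. The purpose of this paper is to give a simple proof of their theorem.

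Given a probability measure $\mu$ on a group, let $g_1,g_2,\dots$ be independent elements with law $\mu$, and put
\[ w_n:=g_1g_2\cdots g_n. \]
We write $\nc{g}$ for the normal closure of $g$ in the ambient group. A sequence of events is \emph{exponentially likely} if there are $B>0$ and $c<1$ such that the $n$th event has probability at least $1-Bc^n$ for all $n$. For the Cremona group the result reads as follows; the terminology is explained below.

\begin{theorem}\label{T:cremona}
Let $\mu$ be a countable, non-elementary, WPD probability measure on the Cremona group, supported on maps of bounded degree, with characteristic index $1$. Then:
\begin{enumerate}
\item for some $\kappa>0$, it is exponentially likely that $\nc{w_n}$ is a free group whose non-trivial elements all have degree at least $e^{\kappa n}/2$;
\item almost surely, infinitely many of the subgroups $\nc{w_n}$ are distinct.
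\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{MT}, with rates. We have written out the hypotheses of the general theorem from which it is deduced there, and we read ``primitive'' as characteristic index $1$, following \cite[Remark 1.7]{MT}.

\subsection{General setup. WPD actions}

Let $G$ act by isometries on a geodesic Gromov hyperbolic space $X$, which need not be proper. Fix $x\in X$, and write $|g|:=d(x,gx)$ and
\[ \stab_K(y,z):=\{g\in G : d(y,gy)\le K,\ d(z,gz)\le K\}. \]
A loxodromic element $h$ is \emph{WPD} \cite{BF} if for every $K$ there is $M>0$ for which $\stab_K(x,h^Mx)$ is finite.

Let $\Gamma_\mu$ and $\Gamma$ be the semigroup and the group generated by $\supp\mu$. The measure $\mu$ is \emph{countable} if its support is countable, \emph{bounded} if $|g|$ is bounded on its support, and \emph{reversible} if $\Gamma_\mu=\Gamma$. It is \emph{non-elementary} if $\Gamma_\mu$ contains two loxodromics with disjoint fixed sets in $\partial X$, and \emph{WPD} if $\Gamma_\mu$ contains an element which is WPD in $G$.

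Let $E$ be the subgroup of $G$ which fixes the limit set of $\Gamma$ pointwise. It is finite and normalized by $\Gamma$ (Lemma \ref{L:E}), so conjugation gives a homomorphism $\varphi\colon\Gamma\to\Aut E$. The \emph{characteristic index} of $\mu$ is $k:=\#\varphi(\Gamma)$.

\subsection{Normal closure}

The \emph{injectivity radius} $\inj(H)$ of a subgroup $H<G$ is the infimum of $d(y,fy)$ over $y\in X$ and $f\in H\setminus\{1\}$.

\begin{theorem}[Structure of the normal closure]\label{T:main}
Let $\mu$ be a countable, non-elementary, bounded, WPD probability measure on $G$, with characteristic index $k$, and let $R>0$. It is exponentially likely that:
\begin{enumerate}
\item $\nc{w_n}$ is free if and only if $\varphi(w_n)=1$;
\item $\nc{w_n^k}$ is a non-trivial free group;
\item $\inj\nc{w_n^k}\ge R$.
\end{enumerate}
Moreover, there is $\kappa>0$ such that this remains true with $\kappa n$ in place of $R$.
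\end{theorem}

Let $d_\mu:=\gcd\{n\ge1:\P(\varphi(w_n)=1)>0\}$ be the period of the induced walk on the finite group $\varphi(\Gamma)$.

\begin{corollary}\label{C:main}
Under the same hypotheses:
\begin{enumerate}
\item if $d_\mu=1$, then $\P(\nc{w_n}\text{ is free})\to1/k$. In general this probability tends to $d_\mu/k$ along the multiples of $d_\mu$, and vanishes for all other $n$. It tends to $1$ if and only if $\Gamma$ centralizes $E$;
\item almost surely, infinitely many of the subgroups $\nc{w_n^k}$ are distinct.
\end{enumerate}
\end{corollary}

For reversible $\mu$, these statements give the main theorem of \cite{MT} (Theorems 1.4 and 1.5 there, proved together in Section 11), subject to the following correction.

\begin{remark}
In \cite{MT} the limit $1/k$ is stated without the assumption $d_\mu=1$, but this assumption is needed. Let $G=\Z/3\rtimes F(a,b)$, where $a$ and $b$ invert $\Z/3$, act on the Cayley tree of $F(a,b)$. Let $\mu$ be uniform on the elements $ea^{\pm1},eb^{\pm1}$ with $e\in\Z/3$. Then $k=2$, while for every odd $n$ the group $\nc{w_n}$ contains $\Z/3$ and so is not free.

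The criterion for convergence to $1$ is stated in \cite{MT} as $E=Z(\Gamma)$. This agrees with ours whenever $E\subseteq\Gamma$, for instance if $\Gamma=G$, because $Z(\Gamma)\subseteq E$ by Lemma \ref{L:E}.
\end{remark}

\subsection{Matching estimates and windmills}

The proof in \cite{MT} builds on \cite{CM,MS}. It uses projection complexes to obtain asymptotic acylindricality. It combines this with exponential decay of shadows to bound self-matches of a random geodesic, deduces that random elements are asymmetric, and finally applies the rotating family theorem of Dahmani, Guirardel and Osin \cite{DGO}. Recent work on random quotients \cite{ABMNR,CT} continues to rely on the estimates of \cite{MS,MT}.

We cut the word $g_1\cdots g_n$, read cyclically, into $300$ independent blocks, and proceed in three steps.
\begin{enumerate}
\item The cuts can be placed so that they form an axis for $w_n$ which runs along a segment with finite coarse stabilizer at each cut (Section \ref{S:match}).
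\item A piece of this axis passes near only polynomially many translates of such segments. Hence a long overlap between the axis and one of its translates forces some block $u$ to solve one of polynomially many equations $u=f'$ or $u^{-1}fu=f'$, whose coefficients are independent of $u$. A single spectral gap rules out both (Section \ref{S:nonmatch}).
\item Short overlaps imply freeness, by a windmill argument carried out directly in $X$ (Section \ref{S:closure}).
\end{enumerate}
Apart from textbook facts, the only result we quote is linear progress of the walk, and it serves only for the last sentence of Theorem \ref{T:main}.

Several ingredients have a history. Schottky sets come from \cite{BMSS}, and conditioning on their positions is the starting point of Gou\"ezel's method \cite{Go}, although we need no pivotal times. Lemma \ref{L:count} is a crude form of the count of bounded geometry elements, which \cite{MT} uses for the Poisson boundary. The spectral gap combines Kesten's argument \cite{Ke} with the usual paradoxical decomposition against inner amenability (see \cite{Ef} and \cite[Section 8]{DGO}). Bounds of this type control cancellation in Ollivier's random quotients of hyperbolic groups \cite{Ol}.

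Free normal closures in hyperbolic groups go back to Delzant \cite{De}. Windmills originate with Gromov and were developed in \cite{DGO}. Our Theorem \ref{T:windmill} is closest to the results on spinning families in \cite{CMM,BDDKPS}, and its first step is the ``canoeing'' argument of the latter paper. The difference is that we grow windmills according to the size of their projections, so that no auxiliary complex has to be built.

\subsection{Further questions}

Three questions close the introduction of \cite{MT}: whether reversibility can be dropped, whether boundedness can be relaxed to an exponential moment, and how fast the injectivity radius grows. Theorem \ref{T:main} addresses the first and the third; for finitely supported generating measures, a linear bound also follows from \cite[Lemma 4.1]{CT}. Remark \ref{R:moment} answers the second. We do not know whether the theorem holds with no moment condition at all.

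\section{Background material}

\subsection{Hyperbolic spaces}

Write $\gp{o}{y}{z}$ for the Gromov product, and choose $\delta>0$ so that $\gp{o}{y}{z}\ge\min\{\gp{o}{y}{y'},\gp{o}{y'}{z}\}-\delta$ for all points of $X$. We use three standard facts \cite{CDP}:
\begin{itemize}
\item $\gp{o}{y}{z}\le d(o,[y,z])\le\gp{o}{y}{z}+2\delta$;
\item two geodesics whose endpoints are $D$-close are at Hausdorff distance at most $D+O(\delta)$;
\item an isometry moving $y$ and $z$ by at most $D$ moves each point of $[y,z]$ by at most $3D+O(\delta)$.
\end{itemize}
Also, if $d(y_1,y_2)>2C+\delta$, then
\begin{equation}\label{E:four}
\gp{y_1}{y_0}{y_2}\le C\ \text{ and }\ \gp{y_2}{y_1}{y_3}\le C\quad\Longrightarrow\quad\gp{y_1}{y_0}{y_3}\le C+\delta,
\end{equation}
since $\gp{y_1}{y_2}{y_3}=d(y_1,y_2)-\gp{y_2}{y_1}{y_3}>C+\delta$.

\begin{proposition}\label{P:broken}
Given $\delta,C,K_1$, there are $K$ and $L$ with the following property. Suppose $(p_j)_{j\in\Z}$ satisfies $\gp{p_j}{p_{j-1}}{p_{j+1}}\le C+\delta$ and $d(p_j,p_{j+1})\ge L$. Let $\alpha\colon\R\to X$ traverse a geodesic $[p_j,p_{j+1}]$ at constant speed during $[j,j+1]$. Then:
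\begin{enumerate}
\item $d(x,\alpha(a))\to\infty$ as $|a|\to\infty$, and each subpath $\alpha([a,b])$ is at Hausdorff distance at most $K$ from any geodesic joining its endpoints;
\item if $d(y,\alpha(a))\le d(y,\alpha)+K_1$, $d(z,\alpha(b))\le d(z,\alpha)+K_1$ and $b-a\ge2$, then $\alpha([a,b])$ lies in the $K$-neighbourhood of $[y,z]$.
\end{enumerate}
\end{proposition}

This is also standard. Parameterized by length, $\alpha$ is an $L$-local $(1,2C+2\delta)$-quasigeodesic, so (1) is the local-to-global principle together with the Morse lemma \cite[Chapter 3]{CDP}. By (1), $\alpha$ is quasiconvex, and $b-a\ge 2$ forces $d(\alpha(a),\alpha(b))\ge L-2K$. So for large $L$, (2) is the usual property of projections to a quasiconvex set \cite[Chapter 10]{CDP}.

\subsection{WPD elements}

From now on $\mu$ is as in Theorem \ref{T:main}, and $h\in\Gamma_\mu$ is a WPD element with fixed points $h^\pm$. For each $K$, the set $\stab_K(x,h^Mx)$ is finite for \emph{all} large $M$. Indeed, for $0\le M_0\le M$ the point $h^{M_0}x$ is uniformly close to $[x,h^Mx]$, so this set lies in $\stab_{K'}(x,h^{M_0}x)$, with $K'$ independent of $M_0$ and $M$.

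\begin{lemma}\label{L:E}
The group $E$ is finite and normalized by $\Gamma$. There is $K_1$ such that every element of $E$ moves every point of a geodesic with endpoints in $\Gamma x$ by at most $K_1$. Every $f\in G\setminus E$ has infinitely many $\Gamma$-conjugates.
\end{lemma}

\begin{proof}
The limit set is $\Gamma$-invariant, so $\Gamma$ normalizes $E$. The group $E$ fixes three boundary points, hence coarsely fixes a centre of the ideal triangle they span. So $|e|\le K_0$ for some $K_0$ and all $e\in E$. Therefore $d(\gamma x,e\gamma x)=|\gamma^{-1}e\gamma|\le K_0$ for all $\gamma\in\Gamma$. This gives $K_1$, and it shows that $E\subseteq\stab_{K_0}(x,h^Mx)$ for all $M$, so $E$ is finite. Finally, an element with finitely many $\Gamma$-conjugates has bounded displacement on $\Gamma x$, hence fixes the limit set pointwise.
\end{proof}

\begin{lemma}\label{L:schottky}
For every $r$ there is $C>0$ with the following property. Given $K'$ and $L'$, there are $r$ words in the alphabet $\supp\mu$, of the same length $T$ and the same probability, whose products form a set $S$ of $r$ elements such that:
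\begin{enumerate}
\item[(S1)] $|s|\ge L'$ and $\stab_{K'}(x,sx)$ is finite, for all $s\in S$;
\item[(S2)] for each $y\in X$, at most one $s\in S$ has $\gp{x}{y}{sx}>C$, and at most one $s\in S$ has $\gp{x}{y}{s^{-1}x}>C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By ping-pong, $\Gamma_\mu$ contains infinitely many loxodromics with pairwise disjoint fixed sets. Choose one of them, $b$, which fixes neither $h^+$ nor $h^-$, and set
\[ s_i:=b^ih^Mb^{r-i},\qquad 1\le i\le r. \]
Once we fix spellings of $b$ and $h$, these words are rearrangements of one another, so they have the same length and probability.

As $M\to\infty$, the points $s_ix$ converge to the distinct boundary points $b^ih^+$, and the points $s_i^{-1}x$ converge to the distinct boundary points $b^{i-r}h^-$. So there is $C$, independent of $M$, such that $\gp{x}{s_ix}{s_jx}$ and $\gp{x}{s_i^{-1}x}{s_j^{-1}x}$ are at most $C-\delta$ for $i\ne j$. Hyperbolicity gives (S2). For large $M$ the $s_i$ are distinct, and (S1) holds because $b^{-i}\stab_{K'}(x,s_ix)b^i\subseteq\stab_{K'+2r|b|}(x,h^Mx)$.
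\end{proof}

\subsection{Choice of constants}

Put
\[ N:=300,\qquad r:=16^N. \]
Take $K_1$ from Lemma \ref{L:E}, $C$ from Lemma \ref{L:schottky}, and then $K,L$ from Proposition \ref{P:broken}. Enlarge $K$ so that $K\ge\max\{1,K_1,C+2\delta\}$, and so that geodesics with $D$-close endpoints are always at Hausdorff distance at most $D+K$. Enlarge $L$ so that $L\ge10K$. Finally, fix $S$ and $T$ by applying Lemma \ref{L:schottky} with $K'=22K$ and $L'=L+R+C$. None of these choices depends on $n$.

\section{Matching estimates}\label{S:match}

Fix $n\ge NT$ and write $w:=w_n$. Only $g_1,\dots,g_n$ matter, so we repeat them periodically: we redefine $g_i$ and $w_i$ for $i\in\Z$ by $g_{i+n}=g_i$, $w_0=1$ and $w_i=w_{i-1}g_i$. Then $w_{i+n}=ww_i$.

An \emph{offset} is an integer $0\le t<n$. For $j\in\Z$ it determines
\[ t_j:=t+\lfloor jn/N\rfloor,\qquad\gamma_j:=w_{t_j},\qquad p_j:=\gamma_jx,\qquad u_j:=\gamma_j^{-1}\gamma_{j+1}. \]
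We have $\gamma_{j+N}=w\gamma_j$ and $u_{j+N}=u_j$. For fixed $t$, the \emph{blocks} $u_0,\dots,u_{N-1}$ are independent, and each is a product of at least $\lfloor n/N\rfloor$ independent increments.

\begin{definition}
The offset $t$ is \emph{aligned} if there is an $N$-periodic sequence $s_j\in S$ such that, for all $j$,
\begin{equation}\label{E:aligned}
\gp{x}{u_{j-1}^{-1}x}{s_jx}\le C\qquad\text{and}\qquad\gp{x}{s_j^{-1}u_jx}{s_j^{-1}x}\le C.
\end{equation}
\end{definition}

\begin{proposition}\label{P:aligned}
It is exponentially likely that some offset is aligned.
\end{proposition}

\begin{proof}
Let $m:=\lfloor n/NT\rfloor$, and consider only the offsets $0,T,\dots,(m-1)T$. The \emph{$j$th cell} of $t$ consists of the increments $g_{t_j+1},\dots,g_{t_j+T}$. For $0\le j<N$, these $mN$ cells are pairwise disjoint. Call $t$ \emph{active} if each of its $N$ cells spells one of the $r$ words of Lemma \ref{L:schottky}. Offsets are active independently, with a probability $\beta>0$ that does not depend on $n$. Let $Q$ be the number of active offsets.

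Condition on the set of active offsets, and on all increments outside their cells. For active $t$, let $s_j(t)$ be the element spelled by its $j$th cell. These elements are independent and uniform in $S$. If no offset is aligned, then one of the $2N$ inequalities \eqref{E:aligned} fails for at least $Q/2N$ active offsets.

Consider the first inequality for a given $j$. Reveal all cells other than the $j$th ones, and then reveal the $s_j(t)$ in increasing order of $t$. Among the $j$th cells, the block $u_{j-1}$ of the offset $t$ involves only those of smaller offsets, so it is known before $s_j(t)$ is revealed. By (S2), the inequality fails at $t$ with conditional probability at most $1/r$. Summing over subsets, it fails for at least $Q/2N$ offsets with probability at most $2^Qr^{-Q/2N}=2^{-Q}$.

The same bound holds for the second inequality. Here we reveal the $s_j(t)$ in decreasing order, since $s_j^{-1}u_j$ involves only the $j$th cells of larger offsets. So the probability that no offset is aligned is at most $2N\,\mathbb E[2^{-Q}]=2N(1-\beta/2)^m$.
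\end{proof}

Suppose that $t$ is aligned, and put $q_j:=\gamma_js_jx$. Then \eqref{E:aligned} says that $\gp{p_j}{p_{j-1}}{q_j}\le C$ and $\gp{q_j}{p_j}{p_{j+1}}\le C$. By \eqref{E:four} and the triangle inequality,
\[ \gp{p_j}{p_{j-1}}{p_{j+1}}\le C+\delta,\qquad d(p_j,p_{j+1})\ge|s_j|-C\ge L+R. \]
So Proposition \ref{P:broken} applies to a path $\alpha$ through the $p_j$, which we choose so that $\alpha(a+N)=w\alpha(a)$. We call $\alpha$ the \emph{axis}. Note that $q_j$ lies within $C+2\delta\le K$ of $\alpha([j,j+1])$.

\section{Non-matching estimates}\label{S:nonmatch}

We now show that the axis has no long overlap with its translates, except for the obvious ones.

\subsection{A spectral gap}

\begin{proposition}\label{P:gap}
There are $B>0$ and $c<1$ such that, if $u$ is a product of $m$ independent increments, then for all $f\in G\setminus E$ and $f'\in G$,
\[ \P(u^{-1}fu=f')\le Bc^m\qquad\text{and}\qquad\P(u=f')\le Bc^m. \]
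\end{proposition}

\begin{proof}
The second bound follows from the first with $f=h$. Let $\rho$ be the unitary representation of $\Gamma$ on $\ell^2(G\setminus E)$ given by $\rho(\gamma)\xi(f)=\xi(\gamma^{-1}f\gamma)$, and let $P:=\sum_\gamma\mu(\gamma)\rho(\gamma)$. The first probability is zero if $f'\in E$, and is a matrix entry of $P^m$ otherwise. So it suffices to show that $P$ has spectral radius less than $1$.

If not, $P$ has an approximate eigenvalue $\zeta$ of modulus $1$: there are unit vectors $\xi_i$ with $P\xi_i-\zeta\xi_i\to0$. Then
\[ \sum_\gamma\mu(\gamma)\|\rho(\gamma)\xi_i-\zeta\xi_i\|^2=2-2\,\mathrm{Re}\langle P\xi_i,\zeta\xi_i\rangle\to0. \]
So the probability measures $\nu_i:=|\xi_i|^2$ on $G\setminus E$ are asymptotically invariant, in total variation, under conjugation by each element of $\supp\mu$, and hence of $\Gamma$. All orbits are infinite by Lemma \ref{L:E}, so $\nu_i(F)\to0$ for every finite set $F$.

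Take $F:=\bigcup_{s\in S}\stab_{4C+\delta}(x,s^{-1}x)$, which is finite by (S1), and define
\[ Y_s:=\{f:\gp{x}{fx}{sx}>C\},\qquad Z_s:=\{f:\max_\pm\gp{x}{f^{\pm1}x}{s^{-1}x}>C\}. \]
By (S2), the $Y_s$ are disjoint, and each $f$ lies in at most two of the $Z_s$. We claim that $sfs^{-1}\in Y_s$ whenever $f\notin Z_s\cup F$. With $y:=s^{-1}x$, the claim is that $\gp{y}{fy}{x}>C$.
\begin{itemize}
\item If $|f|>2C+\delta$, apply \eqref{E:four} to $y,x,fx,fy$. This gives $\gp{x}{y}{fy}\le C+\delta$, so $\gp{y}{fy}{x}\ge|s|-C-\delta>C$.
\item If $|f|\le2C+\delta$, then $d(y,fy)>4C+\delta$ because $f\notin F$. Since $d(fy,x)\le d(y,x)+|f|$, we get $2\gp{y}{fy}{x}\ge d(y,fy)-|f|>2C$.
\end{itemize}
Thus $\nu_i(Y_s)\ge1-\nu_i(Z_s)-o(1)$. Summing over $S$ gives $1\ge r-2-o(1)$, which is false.
\end{proof}

\subsection{Counting matches}

For $y,z\in X$, define
\[ \M(y,z):=\{\gamma\in G:\gp{\gamma x}{y}{z}\le9K\text{ and }\gp{\gamma sx}{y}{z}\le9K\text{ for some }s\in S\}. \]
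Note that $\M(gy,gz)=g\M(y,z)$ for all $g\in G$.

\begin{lemma}\label{L:count}
There is $B$ such that $\#\M(y,z)\le B(d(y,z)+2)^2$ for all $y,z$.
\end{lemma}

\begin{proof}
Mark at most $d(y,z)+2$ points on $[y,z]$, so that each point of the geodesic is within $1$ of a mark. If $\gamma\in\M(y,z)$, then $\gamma x$ and $\gamma sx$ are each within $11K$ of a mark. If $\gamma$ and $\gamma'$ give the same $s$ and the same ordered pair of marks, then $\gamma^{-1}\gamma'$ lies in the finite set $\stab_{22K}(x,sx)$.
\end{proof}

Given an offset and integers $a<b$, write $\M_{a,b}:=\M(p_a,p_b)$.

\begin{proposition}\label{P:nonmatch}
It is exponentially likely that, for every offset and all $a,b,j\in\Z$:
\begin{enumerate}
\item[(N1)] if $0<b-a\le6$ and $u_j\in\M_{a,b}^{-1}\M_{a,b}$, then $j$ is congruent modulo $N$ to one of $a,\dots,b-1$;
\item[(N2)] $\M_{j-11,j}\M_{j-11,j}^{-1}\cap\M_{j+1,j+12}\M_{j+1,j+12}^{-1}\subseteq E$.
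\end{enumerate}
\end{proposition}

\begin{proof}
By periodicity there are only $O(n)$ statements to check, so fix the offset and the indices. For $0<b-a\le11$, the sets $\gamma_a^{-1}\M_{a,b}$ and $\gamma_b^{-1}\M_{a,b}$ are functions of $u_a,\dots,u_{b-1}$. As $\mu$ is bounded, they have $O(n^2)$ elements by Lemma \ref{L:count}.

In (N1), suppose $j$ is not congruent to any of $a,\dots,b-1$. Then the set $\M_{a,b}^{-1}\M_{a,b}=(\gamma_a^{-1}\M_{a,b})^{-1}(\gamma_a^{-1}\M_{a,b})$ is independent of $u_j$ and has $O(n^4)$ elements. By Proposition \ref{P:gap}, it contains $u_j$ with probability $O(n^4c^{n/N})$.

In (N2), suppose $g\notin E$ lies in the intersection. Then $f:=\gamma_j^{-1}g\gamma_j$ lies in a set of size $O(n^4)$ determined by $u_{j-11},\dots,u_{j-1}$. Likewise $f':=\gamma_{j+1}^{-1}g\gamma_{j+1}$ lies in a set of size $O(n^4)$ determined by $u_{j+1},\dots,u_{j+11}$. The pair of sets is independent of $u_j$, while $f\notin E$ and $u_j^{-1}fu_j=f'$. By Proposition \ref{P:gap}, this has probability $O(n^8c^{n/N})$.
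\end{proof}

\subsection{Overlaps of the axis}

The rest of the argument is deterministic. We assume that (N1) and (N2) hold, and we fix an aligned offset with axis $\alpha$. Let $U$ be the subgroup $\langle w\rangle E$.

\begin{proposition}\label{P:overlap}
If $g\in G$ and $15$ consecutive points $p_j$ lie within $4K$ of $g\alpha$, then $g\in U$.
\end{proposition}

\begin{proof}
For any $f\in G$ and integers $j$ and $a<b$, we have
\begin{equation}\label{E:transfer}
\alpha([j,j+1])\text{ lies within }7K\text{ of }f\alpha([a,b])\quad\Longrightarrow\quad f^{-1}\gamma_j\in\M_{a,b},
\end{equation}
because $p_j$ and $q_j$ are then within $K+7K+K$ of $f[p_a,p_b]$.

Let the given points be $p_{j_0},\dots,p_{j_0+14}$, and for each of them choose $\psi(j)\in\R$ with $d(p_j,g\alpha(\psi(j)))\le4K$. For $j_0\le j\le j_0+12$ with $j-j_0$ even, let $I_j$ be the closed interval with endpoints $\psi(j)$ and $\psi(j+2)$. The paths $\alpha([j,j+2])$ and $g\alpha(I_j)$ are at Hausdorff distance at most $K+5K+K=7K$.

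First, $I_j$ has length less than $5$. Otherwise it contains five consecutive integers, hence an interval $[i,i+2]$ with $i\in\Z$ and $i\not\equiv j,j+1\pmod N$. By \eqref{E:transfer} with $f=g^{-1}$, both $g\gamma_i$ and $g\gamma_{i+1}$ lie in $\M_{j,j+2}$. Then $u_i\in\M_{j,j+2}^{-1}\M_{j,j+2}$, contradicting (N1).

So $I_j\subseteq[a_j,a_j+6]$ for some integer $a_j$. By \eqref{E:transfer}, both $g^{-1}\gamma_j$ and $g^{-1}\gamma_{j+1}$ lie in $\M_{a_j,a_j+6}$. Now (N1) gives an integer $m_j$ with
\[ a_j\le j-m_jN\le a_j+5. \]
The intervals $I_j$ and $I_{j+2}$ meet, so $|a_j-a_{j+2}|\le6$ and $|m_j-m_{j+2}|N\le13$. Thus all the $m_j$ are equal to one integer $m$. Replacing $g$ by $gw^{-m}$ and $\psi$ by $\psi+mN$, we may assume $m=0$, so that $I_j\subseteq[j-5,j+6]$.

By \eqref{E:transfer}, both $\gamma_j$ and $g^{-1}\gamma_j$ now lie in $\M_{j-5,j+6}$, so $g\in\M_{j-5,j+6}\M_{j-5,j+6}^{-1}$. Use this for $j=j_0$ and for $j=j_0+12$. Then (N2), at the index $j_0+6$, shows that $g\in E$.
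\end{proof}

\section{Small cancellation and normal closure}\label{S:closure}

\subsection{Windmills}

The following criterion does not depend on the previous sections. One should think of $\A$ as a family of axes, of $o_A$ as a point on the axis $A$, and of $d_A$ as the distance between projections to $A$. Condition (W4) is Behrstock's inequality \cite{Be}.

\begin{theorem}\label{T:windmill}
Let $G$ act by isometries on a geodesic space $X$, and act on a set $\A$. Let $\theta>0$. Suppose each $A\in\A$ comes with a pseudometric $d_A$ on $X$, a point $o_A\in X$ and an element $v_A\in G$, such that for all $g\in G$ and $y,z\in X$:
\begin{enumerate}
\item[(W1)] $d_{gA}(gy,gz)=d_A(y,z)$, $v_{gA}=gv_Ag^{-1}$, and $\langle v_A\rangle$ is a finite index subgroup of the stabilizer of $A$;
\item[(W2)] $d_A(y,v_A^iy)\ge15\theta$ for all $i\ne0$;
\item[(W3)] if $d(y,z)\le1$, then $d_A(y,z)\le\theta$;
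\item[(W4)] if $A\ne A'$, then $\min\{d_A(y,o_{A'}),d_{A'}(y,o_A)\}\le\theta$.
\end{enumerate}
Then the $v_A$ generate a free group. For each non-trivial element $f$ of this group and each $o\in X$, there is $A$ with $d_A(o,fo)\ge3\theta$.
\end{theorem}

\begin{proof}
Fix $o$, and write $\diam_A$ for the diameter with respect to $d_A$. A \emph{windmill} is a pair $(V,\W)$, with $o\in V\subseteq X$ and $\W\subseteq\A$, whose group $H:=\langle v_A:A\in\W\rangle$ satisfies:
\begin{enumerate}
\item[(a)] $H$ preserves $V$ and $\W$, and $\diam_AV\le8\theta$ for all $A\notin\W$;
\item[(b)] $H$ is free, and each $f\in H\setminus\{1\}$ has $d_A(o,fo)\ge3\theta$ for some $A$.
\end{enumerate}
Given a windmill, set
\[ \B:=\{A\notin\W:\diam_AV>2\theta\},\quad H':=\langle v_A:A\in\W\cup\B\rangle,\quad\W':=H'(\W\cup\B), \]
and let $V'$ be the union of the closed unit balls centred in $H'V$. We will show that $(V',\W')$ is a windmill, and that any basis of $H$ extends to a basis of its group $H'$.

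This suffices. Start from $(\{o\},\varnothing)$ and iterate. The $i$th set $V$ contains the ball of radius $i$ about $o$, so it eventually contains $v_Ao$ for any given $A$. By (W2) and (a), $A$ then belongs to $\W$. So the groups $H$ exhaust $\langle v_A:A\in\A\rangle$, and the union of their bases is a basis.

\smallskip
\emph{Step 1: reduced words.} As $H$ preserves $\B$, each $f\in H'$ can be written as
\[ f=v_{B_1}^{i_1}\cdots v_{B_m}^{i_m}f',\qquad B_j\in\B,\quad B_j\ne B_{j+1},\quad i_j\ne0,\quad f'\in H. \]
Let $f_j$ be the product of the first $j$ factors. Put $V_j:=f_jV$ and $A_j:=f_{j-1}B_j=f_jB_j$. Then $V_0=V$, $V_m=fV$ and $A_j\ne A_{j+1}$. Moreover:
\begin{enumerate}
\item[(i)] Any point of $V_{j-1}$ and any point of $V_j$ are at $d_{A_j}$-distance at least $7\theta$. This follows from (W2), since $V_j=v_{A_j}^{i_j}V_{j-1}$ and $\diam_{A_j}V_{j-1}\le8\theta$.
\item[(ii)] If $A\ne A_j$, then each of $V_{j-1}$ and $V_j$ contains a point $y$ with $d_A(y,o_{A_j})\le\theta$. Indeed, each has $d_{A_j}$-diameter greater than $2\theta$, so it contains a point $y$ with $d_{A_j}(y,o_A)>\theta$, and (W4) applies.
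\end{enumerate}
We claim that each $z\in V_m$ is within $2\theta$ of a point of $V_j$ for $d_{A_j}$. This is clear for $j=m$, so suppose it holds for $j+1$. By (ii), $o_{A_j}$ is within $\theta$ of a point of $V_j$ for $d_{A_{j+1}}$, so (i) gives $d_{A_{j+1}}(z,o_{A_j})\ge4\theta$. Hence $d_{A_j}(z,o_{A_{j+1}})\le\theta$ by (W4), and (ii) gives the claim for $j$.

Symmetrically, each $y\in V_0$ is within $2\theta$ of a point of $V_{j-1}$ for $d_{A_j}$. By (i),
\begin{equation}\label{E:far}
d_{A_j}(y,z)\ge3\theta\qquad\text{for all }y\in V,\ z\in fV,\ 1\le j\le m.
\end{equation}

\emph{Step 2: property} (b). By \eqref{E:far}, $d_{A_1}(o,fo)\ge3\theta$ whenever $m\ge1$. This gives the second half of (b) for $H'$. It also shows that $H'=F(\B)\rtimes H$, where $F(\B)$ is free on the $v_A$ with $A\in\B$, and $H$ permutes these generators.

The action of $H$ on $\B$ is free. Indeed, a non-trivial element of $H$ has infinite order, so if it fixed $A\in\B$, then some $v_A^i$ with $i\ne0$ would lie in $H$ by (W1). This element would preserve $V$, contradicting (W2) and $\diam_AV\le8\theta$. Hence $H'$ is the free product of $H$ with the free group on a set of representatives for the $H$-orbits in $\B$.

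\smallskip
\emph{Step 3: property} (a). Invariance is clear. By (W3), it remains to show that $d_A(y,z)\le6\theta$ for $A\notin\W'$ and $y,z\in H'V$. Translating by $H'$, we may assume that $y\in V$ and $z\in fV$, with $f$ as in Step 1.

Since $A\notin\W'$, it differs from every $A_j$, and $\diam_AV_j\le2\theta$ for all $j$. So by (ii), consecutive terms of the sequence
\[ y,\ o_{A_1},\ \dots,\ o_{A_m},\ z \]
are within $4\theta$ of each other for $d_A$. By \eqref{E:far}, one of $y,z$ is at $d_{A_j}$-distance more than $\theta$ from $o_A$. Thus by (W4), every term of the sequence is within $\theta$ of $y$ or of $z$ for $d_A$. It follows that some term within $\theta$ of $y$ is followed by a term within $\theta$ of $z$, and so $d_A(y,z)\le6\theta$.
\end{proof}

\subsection{Projections to the axis}

We return to the setting of Proposition \ref{P:overlap}. Let $Y:=E\alpha(\R)$, which is $U$-invariant, and let $\lambda:=\min_jd(p_j,p_{j+1})\ge L+R$. For $y\in X$, let $\pi(y)$ be the least $a\in\R$ which minimizes $d(y,E\alpha(a))$. Since $w$ normalizes $E$,
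\begin{equation}\label{E:equiv}
\pi(w^iey)=\pi(y)+iN\qquad(i\in\Z,\ e\in E).
\end{equation}
By Lemma \ref{L:E}, $d(y,\alpha(\pi(y)))\le d(y,\alpha)+K_1$, so Proposition \ref{P:broken}(2) applies to the parameters $\pi(y)$ and $\pi(z)$.

\begin{lemma}\label{L:proj}
Let $y,z\in X$ and $g\in G$.
\begin{enumerate}
\item If $|\pi(y)-\pi(z)|\ge2$, then $d(y,z)\ge\lambda-2K$ and $d(y,z)>d(y,Y)$.
\item If $g\notin U$ and $y,z\in gY$, then $|\pi(y)-\pi(z)|<15$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The geodesic $[y,z]$ passes within $K$ of two consecutive points $p_j,p_{j+1}$, which gives the first bound. If $d(y,z)\le d(y,Y)$, then every point of $[y,z]$ within $K$ of $Y$ is within $K$ of $z$. This would give $d(p_j,p_{j+1})\le4K<L$.

(2) Otherwise $[y,z]$ passes within $K$ of $15$ consecutive points $p_j$. As $y$ and $z$ are within $K$ of $g\alpha$, the geodesic $[y,z]$ lies within $3K$ of $g\alpha$. This contradicts Proposition \ref{P:overlap}.
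\end{proof}

\subsection{The structure of the normal closure}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:aligned} and \ref{P:nonmatch}, it is exponentially likely that we are in the setting above. Let $v$ be a positive power of $w$ with $\varphi(v)=1$. Then $v$ is central in $U$, and $\langle v\rangle$ has finite index in $U$. Let $\A:=G/U$, and for $A=gU$ define
\[ v_A:=gvg^{-1},\qquad Y_A:=gY,\qquad d_A(y,z):=|\pi(g^{-1}y)-\pi(g^{-1}z)|. \]
These do not depend on the choice of $g$; for $d_A$ this follows from \eqref{E:equiv}. Pick any $o_A\in Y_A$.

We check the hypotheses of Theorem \ref{T:windmill} with $\theta=20$. Condition (W1) is clear, (W2) follows from \eqref{E:equiv} and $N=15\theta$, and (W3) follows from Lemma \ref{L:proj}(1). For (W4), assume by symmetry that $d(y,Y_{A'})\le d(y,Y_A)$, and let $z$ be a point of $Y_{A'}$ nearest to $y$. The two parts of Lemma \ref{L:proj} give $d_A(y,z)<2$ and $d_A(z,o_{A'})<15$, so $d_A(y,o_{A'})\le\theta$.

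The $v_A$ generate $\nc{v}$, so this group is free, and it is non-trivial by \eqref{E:equiv}. The last assertion of Theorem \ref{T:windmill} and Lemma \ref{L:proj}(1) give
\[ \inj\nc{v}\ge\lambda-2K\ge R. \]
Taking $v=w^k$ proves (2) and (3). If $\varphi(w)=1$, we may take $v=w$, so $\nc{w}$ is free. If $\varphi(w)\ne1$, then for some $e\in E$ the commutator $wew^{-1}e^{-1}$ is a non-trivial element of $E\cap\nc{w}$. In this case $\nc{w}$ has torsion and is not free. This proves (1).

For the last sentence of the theorem we use linear progress \cite[Theorem 1.1]{Go}: for a countable non-elementary measure there is $\kappa_0>0$ such that a product $u$ of $m$ independent increments satisfies $\P(|u|\le\kappa_0m)\le e^{-\kappa_0m}$. Apply this to the $N$ blocks of each of the $n$ offsets. It is then exponentially likely that $\lambda\ge\kappa_0\lfloor n/N\rfloor$, and we may take $\kappa=\kappa_0/2N$.
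\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
The sequence $\varphi(w_n)$ is an irreducible Markov chain on $k$ states, with period $d_\mu$ and uniform stationary measure. So $\P(\varphi(w_n)=1)$ tends to $d_\mu/k$ along the multiples of $d_\mu$, and is zero otherwise. Part (1) now follows from Theorem \ref{T:main}(1), and from the fact that $\nc{w_n}$ has torsion whenever $\varphi(w_n)\neq1$.

By Theorem \ref{T:main} and the Borel--Cantelli lemma, almost surely the groups $\nc{w_n^k}$ are eventually non-trivial, and their injectivity radii tend to infinity. A non-trivial subgroup has finite injectivity radius, so (2) follows.
\end{proof}

\begin{remark}\label{R:moment}
Boundedness of $\mu$ entered only through the bound $\#\M_{a,b}=O(n^2)$. Suppose instead that $\sum_g\mu(g)|g|^\eta<\infty$ for some $\eta>0$. For any $\epsilon>0$, Markov's inequality makes it exponentially likely that $|g_i|\le e^{\epsilon n}$ for all $i\le n$. In the proof of Proposition \ref{P:nonmatch}, restrict to the event that the increments defining the sets $\M_{a,b}$ obey this bound. This event is independent of $u_j$, and the estimates lose at most a factor $e^{8\epsilon n}$, which is harmless for small $\epsilon$. So Theorem \ref{T:main} holds for such measures as well.
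\end{remark}

\subsection{Application to the Cremona group}

\begin{proof}[Proof of Theorem \ref{T:cremona}]
The Cremona group acts by isometries on the hyperboloid of the Picard--Manin space, which is a geodesic hyperbolic space. If $x$ is the class of a line, then $\deg f=\cosh d(x,fx)$; see \cite{CL}. So $\mu$ is bounded, and $d(x,fx)\ge\kappa n$ implies $\deg f\ge e^{\kappa n}/2$. Now apply Theorem \ref{T:main} and Corollary \ref{C:main}(2) with $k=1$.
\end{proof}

\end{document}
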